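\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\DeclareMathOperator{\TAut}{TAut}
\DeclareMathOperator{\bideg}{bideg}

\begin{document}

\title[The $z$-Tame Automorphisms of $K\langle x,y,z\rangle$]
{A Short Proof of the Structure Theorem for $z$-Tame Automorphisms
of the Free Associative Algebra of Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10. Secondary 16W20; 16Z05; 20E06.}
\keywords{Free associative algebras, tame automorphisms, tame coordinates,
amalgamated products, leading monomials}

\begin{abstract}
We give a short proof of the theorem of Drensky and Yu that, over any field $K$,
the group of $z$-tame automorphisms of $K\langle x,y,z\rangle$ is the amalgamated
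product of its affine and triangular subgroups, and we correct the definition of the
affine subgroup in the original statement. The proof rests on one elementary lemma
about words. The same lemma yields algorithms for $z$-tame automorphisms and
coordinates.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field, with no restriction on its characteristic. By the theorem of
Jung and van der Kulk \cite{J,K}, the automorphism group of $K[x,y]$ is generated by
its affine and triangular subgroups, and is their free product amalgamated over their
intersection; see also Dicks \cite{D}. By the work of Czerniakiewicz \cite{Cz} and
Makar-Limanov \cite{ML}, the same is true for the free associative algebra
$K\langle x,y\rangle$.

If we adjoin a third variable $z$ and require it to be fixed, the affine and triangular
automorphisms generate a proper subgroup, that of the $z$-tame automorphisms. For
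$K[x,y,z]$ this subgroup is still an amalgamated product, see Wright \cite{W}, and
Edo and Kuroda \cite{EK} for coefficients in any domain. For $K\langle x,y,z\rangle$
the best known automorphism outside it is that of Anick,
$(x+z(xz-zy),y+(xz-zy)z,z)$, which Umirbaev \cite{U} proved to be wild in
characteristic $0$ even when $z$ is allowed to move.

Drensky and Yu \cite[Theorem 1.1]{DY1} found the amalgamated product structure of the
$z$-tame group of $K\langle x,y,z\rangle$. They rewrite a product of generators in a
normal form and express its leading components as iterated compositions, with separate
formulas when the first or the last factor is affine. That these compositions do not vanish
is left to a direct computation. We know of no other proof. The later analogue for
differential polynomials, due to Duisengalieva, Naurazbekova and Umirbaev \cite{DNU},
also goes through a normal form and explicit degree formulas. Belov-Kanel and Yu
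\cite{BY} study all automorphisms fixing $z$, by means of much deeper degree estimates.

In this paper we prove the theorem by recording only whether the first coordinate
has larger bidegree than the second. This needs no normal form, no formula for iterated
compositions, and no cases at the ends of the product. Cancellation is excluded by one
observation: for a suitable ordering, substituting a word for $y$ preserves the order of the
words in $y,z$. Lemma \ref{lem} and Theorem \ref{main} make up the whole proof, and they
use no outside result. All translations by polynomials in $z$ must be counted as affine.
With the narrower definition printed in \cite{DY1} the statement is false, and
Remark \ref{rem} gives the missing relations. In Section 2 we recover the two
recognition results of \cite{DY1}, without Formanek's module structure, greatest common
divisors or extraction of roots.

The bidegree is taken from \cite{DY1}. The group-theoretic step is Klein's
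ping-pong argument, applied to the comparison of degrees that is classical for $K[x,y]$.
Substitutions compatible with an ordering of monomials were studied by Hong \cite{H} and,
for free algebras, by Nordbeck \cite{N}. Our lemma is an instance of such compatibility,
and an ordered version of the familiar fact that two noncommuting words generate a free
monoid.

\section{The structure of the $z$-tame group}

We write $(f,g)$ for the endomorphism of $K\langle x,y,z\rangle$ which sends $x,y,z$ to
$f,g,z$, so that
\[
(f,g)(u,v)=(u(f,g,z),v(f,g,z)).
\]
If $(f,g)$ is an automorphism, then $f,g\notin K[z]$. The group $A$ of
\emph{$z$-affine} automorphisms consists of all
\[
\psi=(\alpha x+\beta y+r_1(z),\ \gamma x+\delta y+r_2(z)),
\]
where $\alpha,\beta,\gamma,\delta\in K$, $\alpha\delta\ne\beta\gamma$ and $r_1,r_2\in K[z]$.
The group $B$ of \emph{$z$-triangular} automorphisms consists of all
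\[
\rho=(\alpha x+p(y,z),\ \beta y+r(z)),
\]
where $\alpha,\beta\in K^*$, $p\in K\langle y,z\rangle$ and $r\in K[z]$. Together they
generate the group $\TAut_zK\langle x,y,z\rangle$ of \emph{$z$-tame} automorphisms.
Put $C=A\cap B$. Then $\psi\notin C$ means that $\gamma\ne0$, and $\rho\notin C$ means
that $p\notin Ky+K[z]$.

The bidegree of a monomial $w$ is $\bideg w=(\deg_xw+\deg_yw,\deg_zw)$. Bidegrees are
compared lexicographically. We order the monomials by bidegree, and break ties
lexicographically from the left, with $z<x<y$. This is a well-ordering compatible with
multiplication, and it begins
\[
1<z<z^2<\cdots<x<y.
\]
For $f\ne0$ let $\overline f$ be the largest monomial of $f$, taken without its
coefficient, and let $\bideg f=\bideg\overline f$. We have
$\overline{fg}=\overline f\,\overline g$.

\begin{lemma}\label{lem}
Let $g\in K\langle x,y,z\rangle\setminus K[z]$ and $w=\overline g$.

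{\rm (i)} The map $m(y,z)\mapsto m(w,z)$ is strictly increasing on monomials in $y,z$.

{\rm (ii)} If $p\in K\langle y,z\rangle$ and $p\notin Ky+K[z]$, then
$\overline{p(g,z)}=\overline p(w,z)$ and $\bideg p(g,z)>\bideg g$.
\end{lemma}

\begin{proof}
(i) Let $\bideg w=(k,l)$, so $k\ge1$. The substitution changes the bidegree $(d,e)$ to
$(dk,dl+e)$, which is strictly increasing in $(d,e)$. If $m<m'$ have the same bidegree,
then $m=m_0z^iy\cdots$ and $m'=m_0y\cdots$ with $i\ge1$. Let $w$ begin with exactly $j$
letters $z$. After the common prefix $m_0(w,z)z^j$, the word $m(w,z)$ continues with $z$
and the word $m'(w,z)$ with $x$ or $y$. Hence $m(w,z)<m'(w,z)$.

(ii) For each monomial $m$ of $p$ we have $\overline{m(g,z)}=m(w,z)$. By (i), the largest
of these words comes from $m=\overline p$ only, so it does not cancel. Since
$\bideg p=(d,e)>(1,0)$, its bidegree $(dk,dl+e)$ exceeds $(k,l)$.
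\end{proof}

\begin{theorem}\label{main}
For every field $K$, the natural homomorphism
\[
A*_CB\longrightarrow\TAut_zK\langle x,y,z\rangle
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Divide the automorphisms $(f,g)$ into two disjoint sets,
\[
X=\{\bideg f>\bideg g\},\qquad Y=\{\bideg f\le\bideg g\},
\]
and note that $A\subset Y$. If $(f,g)\in Y$ and $\rho\in B\setminus C$, then
\begin{equation}\label{ping}
(f,g)\rho=(\alpha f+p(g,z),\ \beta g+r(z))\in X,
\end{equation}
because $\bideg p(g,z)>\bideg g\ge\bideg f$ by Lemma \ref{lem}. If $(f,g)\in X$ and
$\psi\in A\setminus C$, then
\begin{equation}\label{pong}
(f,g)\psi=(\alpha f+\beta g+r_1(z),\ \gamma f+\delta g+r_2(z))\in Y,
\end{equation}
because both coordinates have bidegree at most $\bideg f$, with equality for the second
one since $\gamma\neq 0$.

The homomorphism is surjective, and it is injective on $A$. An element of $A*_CB$ outside
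$A$ is a product
\begin{equation}\label{word}
\psi_0\rho_1\psi_1\cdots\rho_n\psi_n,\qquad n\ge1,\quad\psi_i\in A,\quad\rho_i\in B.
\end{equation}
Taking $n$ minimal, we may assume that none of $\rho_1,\psi_1,\ldots,\psi_{n-1},\rho_n$
lies in $C$. Start from $\psi_0\in Y$ and apply (\ref{ping}) and (\ref{pong}) in turn.
This shows that the automorphism $\psi_0\rho_1\cdots\rho_n$ lies in $X$. It is
therefore different from $\psi_n^{-1}\in Y$, and (\ref{word}) is not in the kernel.
\end{proof}

\begin{remark}\label{rem}
In \cite{DY1} the theorem is printed with $A$ replaced by the subgroup $A'$ defined by
$\deg r_1,\deg r_2\le1$, and $C$ by $C'=A'\cap B$. The groups $A'$ and $B$ still generate
the $z$-tame group. However, for $\tau=(y,x)$ we have
\begin{equation}\label{rel}
\tau\,(x+r(z),y)\,\tau\,(x,y-r(z))=1,\qquad r\in K[z],
\end{equation}
and for $r=z^2$ the left side is a reduced word of length four in $A'*_{C'}B$. So the
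natural map from $A'*_{C'}B$ is never injective.

For $K=\mathbb F_5$ there is not even an abstract isomorphism. The elements of $A$ with
$\deg r_1,\deg r_2\le2$ form a finite nonsolvable group larger than $A'$, whereas $B$ is
solvable and every finite subgroup of an amalgamated product is conjugate into a factor
\cite[I.4.3]{S}.

The relations (\ref{rel}) are the only ones missing. Indeed, impose them on $A'*_{C'}C$.
The group $T\subset C$ of translations $(x+r_1(z),y+r_2(z))$ is then normalized by $C$ and
$\tau$, which generate the quotient. Hence the quotient equals $T\cdot GL_2(K)$ and maps
isomorphically onto $A=T\rtimes GL_2(K)$. By Theorem \ref{main}, the $z$-tame group is thus
$A'*_{C'}B$ modulo (\ref{rel}).

The normal form in \cite{DY1} itself uses (\ref{rel}), and the survey \cite{DY2} by the
same authors allows arbitrary $r_1,r_2$ when it defines the $z$-affine automorphisms of
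$K[x,y,z]$. We therefore regard Theorem \ref{main} as the intended statement.
\end{remark}

\section{Algorithms for $z$-tame automorphisms and coordinates}

For the algorithms we assume that the field operations and the test for equality in $K$
are effective. The first algorithm follows the classical reduction for $K[x,y]$
\cite[Theorem 6.8.5]{C}, as do those of \cite{DY1} and \cite{DNU}. Here each step only
requires a comparison of words.

\begin{corollary}\label{cor}
If $(f,g)$ is $z$-tame and not in $A$, then $\overline f=m(\overline g,z)$ or
$\overline g=m(\overline f,z)$ for some monomial $m(y,z)$.
\end{corollary}

\begin{proof}
Write $(f,g)$ in the form (\ref{word}) with $n$ minimal, and let
$(f',g')=\psi_0\rho_1\cdots\rho_n$. By (\ref{ping}) and Lemma \ref{lem},
$\overline{f'}=m(\overline{g'},z)>\overline{g'}$ for some monomial $m$. Since
$(f,g)=(f',g')\psi_n$, either $\{\overline f,\overline g\}=\{\overline{f'},\overline{g'}\}$,
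or $\overline f=\overline g$ and the monomial $y$ will do.
\end{proof}

\begin{algorithm}
The input is an endomorphism $(f,g)$, and the question is whether it is a $z$-tame
automorphism.

{\it Step 1}. If $(f,g)\in A$, answer yes. If $f$ or $g$ lies in $K[z]$, answer no.

{\it Step 2}. If $\overline f=m(\overline g,z)$ for a monomial $m$, subtract from $f$ the
scalar multiple of $m(g,z)$ which cancels $\overline f$, and return to Step 1. Otherwise try
the same with $f$ and $g$ exchanged. If neither is possible, answer no.

Each subtraction multiplies $(f,g)$ by a $z$-tame automorphism, so the answer is correct
by Corollary \ref{cor}. The process ends because the monomials are well-ordered.
\end{algorithm}

For example, the leading monomials of the Anick automorphism are $zxz$ and $xz^2$. They are
distinct and of equal length, so this automorphism is not $z$-tame.

A \emph{$z$-tame coordinate} is the image of $x$, or equivalently of $y$, under a $z$-tame
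automorphism. As in \cite{DY1}, we recognize such polynomials by undoing the leftmost
factor of the automorphism term by term.

\begin{theorem}
Let $f$ be a $z$-tame coordinate with $\overline f>y$. Then
$\overline{\sigma(f)}<\overline f$ for an automorphism
\[
\sigma=(x-c\,u(y,z),\,y)\quad\text{or}\quad\sigma=(x,\,y-c\,u(x,z)),
\]
where $u$ is a subword of $\overline f$ and $c$ is a quotient of two coefficients of $f$.
Consequently, it is decidable whether a given polynomial is a $z$-tame coordinate.
\end{theorem}

\begin{proof}
The first assertion implies the second. As long as $\overline f>y$ and one of the finitely
many candidates $\sigma$ lowers $\overline f$, we replace $f$ by $\sigma(f)$. This process
ends, and a nonzero input is a $z$-tame coordinate exactly when it ends with
$\overline f\in\{x,y\}$.

To prove the first assertion, we begin by showing that, with $\{s,t\}=\{x,y\}$,
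\begin{equation}\label{dec}
f=h(F,s,z),\qquad F=t+p(s,z),\qquad p(0,z)=0,\qquad\overline F>t,
\end{equation}
where $\overline h$ contains $x$ but not $y$.

Let $f=\varphi(y)$, with $\varphi$ in the form (\ref{word}) and $n$ minimal. We may use as
$h$ any polynomial $\tau\eta\,\rho_i\psi_i\cdots\rho_n\psi_n(y)$ with $\eta\in C$ and
$1\le i\le n+1$. For $i=n+1$ this polynomial is $\tau\eta(y)$, with leading monomial $x$.
For $i\le n$, both leading monomials of $\tau\eta\rho_i$ are words in $x,z$, and by the
formulas in (\ref{ping}) and (\ref{pong}) each further factor preserves this property.

Every element of $A\setminus C$ lies in $(x+\xi y,y)\tau C$ for some $\xi\in K$. If this
holds for $\psi_0$ with $\xi\ne0$, we obtain (\ref{dec}) with $F=x+\xi y$ and $i=1$.
Otherwise, absorbing an element of $C$ into $\rho_1$, we have $\psi_0\in\{1,\tau\}$. Here
$\psi_1\notin C$, even if $n=1$, since $\overline f>y$. Hence
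$\rho_1\psi_1\in\rho\tau C$ for some $\rho\in B\setminus C$. Write
$\rho=(\alpha(x+p(y,z))+r_1(z),\beta y+r_2(z))$ with $p(0,z)=0$. Then $\bideg p>(1,0)$ and
$\rho\tau C=(x+p,y)\tau C$. This gives (\ref{dec}) with $(t,s)=\psi_0$ and $i=2$.

Next, let $m'(x,y,z)<m(x,z)$ be monomials and let $\overline P\ge\overline Q\ge x$.
Since $m'(x,x,z)\le m'<m$, Lemma \ref{lem}(i), with $y$ renamed $x$, gives
\begin{equation}\label{dom}
\overline{m'(P,Q,z)}\le m'(\overline P,\overline P,z)<m(\overline P,z).
\end{equation}
Let $\lambda m(x,z)$ and $cu$ be the leading terms of $h$ and $F$, and let $\sigma$ fix $s$
and send $t$ to $t-cu$. Then $\sigma(f)=h(F-cu,s,z)$, and by (\ref{dom})
\[
\overline{\sigma(f)}=m(\overline{F-cu},z)<m(u,z)=\overline f.
\]
(The hypothesis $\overline{F-cu}\ge s$ fails only when $(F-cu,s)=(x,y)$, and then the first
equality is trivial.) In particular $u$ is a subword of $\overline f$.

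It remains to find $c$. Setting $s=0$ in (\ref{dec}) shows that $m(t,z)$ has coefficient
$\lambda$ in $f$. Write $m=z^axz^bm_1(x,z)$, where $m_1$ is empty or begins with $x$, and
put $\mu=z^auz^bm_1(t,z)$. Every monomial of $p(s,z)$ contains $s$ and does not contain $t$.
So a monomial of $h$ which contributes to $\mu$ has the form $m'm_1$, where $m'(F,s,z)$
contains $z^auz^b$. From $m'm_1\le m$ we get $m'\le z^axz^b$, and (\ref{dom}) excludes strict
inequality. Thus only $m$ contributes, and $\mu$ has coefficient $\lambda c$ in $f$.
\end{proof}

\end{document}
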